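\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathfrak D}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\ulim}{\lim\nolimits_{\omega}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A Short Proof of the Tits Alternative]{Acylindricity in Higher Rank:\\ A Short Proof of the Tits Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

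\begin{document}

\begin{abstract}
Balasubramanya and Fern\'os proved that a group acting acylindrically, with unbounded orbits, on a product of $\D$ hyperbolic spaces either contains a nonabelian free group or is virtually $\Z^k$ with $1\leq k\leq\D$. We give a short proof which starts from the thin triangle condition and quotes no theorem about hyperbolic spaces or groups. Parabolic, quasiparabolic and lineal factors are all handled by one estimate, and quasigeodesics, growth and amenability play no part. Their theorems on stabilizers of regular boundary points and on obstructions to acylindricity follow as consequences of the argument.
\end{abstract}

\maketitle

\section*{Table of Standing Notation}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$\G$ & a group\\ \hline
$X$, $X_i$ & geodesic $\delta$-hyperbolic spaces, with base points $o$, $o_i$\\ \hline
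$\X=\prod_{i=1}^{\D}X_i$ & their product, with the $\ell^\infty$ metric\\ \hline
$\Aut_0\X$ & $\prod_{i=1}^{\D}\Isom X_i$\\ \hline
$\Aut\X$ & its extension by the permutations of isometric factors\\ \hline
$\partial X$, $\partial_{reg}\X$ & the Gromov boundary, and $\prod_{i=1}^{\D}\partial X_i$\\ \hline
$\|\cdot\|$ & the $\ell^\infty$ norm on $\R^m$\\ \hline
\end{tabular}
\end{center}

\section{Introduction}

Acylindricity was defined for actions on trees by Sela \cite{Sela} and for actions on hyperbolic spaces by Bowditch \cite{Bowditch}. By a theorem of Osin \cite[Theorem 1.1]{Osin}, a group with an unbounded acylindrical action on a hyperbolic space is virtually $\Z$ unless it contains a nonabelian free group. Balasubramanya and Fern\'os \cite{BF24,BF25} extended this alternative to finite products of hyperbolic spaces, where $\Z$ is replaced by a free abelian group of rank at most the number of factors.

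The proof in \cite[Sections 5 and 7]{BF25} sorts the factors according to Gromov's classification of actions. Elliptic and parabolic factors are discarded, with the help of Osin's theorem, and quasiparabolic factors are excluded by considering growth. This leaves an action on a product of quasilines. A second growth estimate shows that the group is amenable, so that its Busemann quasimorphisms are homomorphisms. Acylindricity is then transferred to the resulting action on Euclidean space, and finally a finite kernel is removed.

The purpose of this paper is to show that these steps can be bypassed. In the absence of free subgroups, ping-pong shows that the group virtually fixes a point at infinity in each factor where its orbits are unbounded. Two thin triangles show that each element $g$ shifts geodesics heading to that point by some amount $b_i(g)$, up to an error of $2\delta$. Acylindricity then says that the vector $b=(b_i)$ is a proper function on the group. From there the argument is algebraic: elements whose shift vectors, after homogenization, form a basis have commuting powers, and these powers generate a subgroup of finite index.

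Several of the ideas have earlier sources. The properness of $b$ already appears in \cite{BF25}, as Claim 1 in the proof of Lemma 5.6, where it serves to exclude quasiparabolic factors. Our Proposition~\ref{prop:proper} uses the same count, and our main observation is that nothing further is needed from the geometry. The algebraic step, Proposition~\ref{prop:algebra}, is in substance a lemma of Tao and Wan \cite[Lemma 3.4]{TaoWan} on proper actions on products of quasilines, and the rounding argument in its proof appears there. They conclude by means of Neumann's theorem on groups with finite conjugacy classes and a geometric action; we avoid both by passing to commuting powers before rounding. Related results for proper actions of finitely generated groups are due to Wan and Yang \cite[Corollary 4.6]{WanYang} and to Cui and Wan \cite[Section 3]{CuiWan}.

Our two rank-one lemmas are versions of known facts. Lemma~\ref{lem:pingpong} is a weak form of Gromov's classification \cite{Gromov} (see also \cite{Hamann} and \cite[Section 3.1]{CCMT}, where ultrafilters are likewise used in place of local compactness). Lemma~\ref{lem:shift} constructs the Busemann quasimorphism \cite{Gromov,Manning}, together with a form of the shift estimate of Abbott, Balasubramanya and Rasmussen \cite[Section 3]{ABR}. By asking only for what is needed, and by using geodesic segments in place of quasigeodesic rays, we can prove both in a few paragraphs.

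\section{Main Theorems}

We do not require groups to be countable or finitely generated, nor spaces to be complete, separable or locally compact. An action is \emph{elliptic} if its orbits are bounded.

\begin{defn}
An isometric action of $\G$ on a metric space $Y$ is \emph{acylindrical} if to each $\e>0$ there correspond $R,N\geq0$ such that, whenever $x,y\in Y$ and $d(x,y)\geq R$, at most $N$ elements $g\in\G$ satisfy both $d(gx,x)\leq\e$ and $d(gy,y)\leq\e$.
\end{defn}

The $\ell^p$ metrics on $\X$ are bi-Lipschitz equivalent, so the choice among them does not affect this notion. The main result is the Tits Alternative of \cite[Section 2]{BF25}.

\begin{thmA}[Tits Alternative]\label{thm:tits}
If $\G\to\Aut\X$ is an acylindrical action which is not elliptic, then $\G$ has a nonabelian free subgroup, or a finite index subgroup isomorphic to $\Z^k$ for some $1\leq k\leq\D$.
\end{thmA}

In \cite{BF25}, the next two theorems are established on the way to Theorem~\ref{thm:tits}. Here they are by-products.

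\begin{thmA}[Regular boundary points]\label{thm:stab}
Let $\G\to\Aut\X$ be acylindrical, and suppose that the stabilizer $H$ of a point $\xi\in\partial_{reg}\X$ is infinite. Then $H$ fixes a second point $\xi'\in\partial_{reg}\X$ and is virtually $\Z^k$, where $1\leq k\leq|\{i:\xi_i\neq\xi'_i\}|$.
\end{thmA}

\begin{thmA}[Obstructions to acylindricity]\label{thm:obstruct}
Let $\G\to\Aut_0\X$ be acylindrical. If each factor action is elliptic, parabolic or quasiparabolic, then all of them are elliptic. Consequently, in any acylindrical action $\G\to\Aut_0\X$, an element which is not elliptic is loxodromic on some factor.
\end{thmA}

\medskip
\noindent\textbf{Structure of the paper:} Section~\ref{sec:basics} fixes conventions. Section~\ref{sec:rankone} contains the two lemmas about a single hyperbolic space, and Section~\ref{sec:higher} the one application of acylindricity. Theorem~\ref{thm:tits} is proved in Section~\ref{sec:tits}, and Theorems~\ref{thm:stab} and~\ref{thm:obstruct} in Section~\ref{sec:conseq}.

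\section{Metric Basics}\label{sec:basics}

\subsection{Hyperbolic spaces}

Geodesics are parametrized by arc length. The Gromov product is $\gp xyw=\frac12(d(w,x)+d(w,y)-d(x,y))$. By the triangle inequality, it is $1$-Lipschitz in each of its three variables and lies between $d(w,x)-d(x,y)$ and $d(w,x)$. As in \cite{BF25}, a geodesic space $X$ is \emph{$\delta$-hyperbolic} if its triangles are thin in the tripod sense: any geodesics $c,c'$ from a point $w$ to points $x,y$ satisfy
\begin{equation}\label{eq:thin}
d(c(t),c'(t))\leq\delta\qquad\text{for }0\leq t\leq\gp xyw.
\end{equation}
This implies the familiar inequality
\begin{equation}\label{eq:four}
\gp xzw\geq\min\{\gp xyw,\gp yzw\}-\delta.
\end{equation}
Indeed, if $t$ is the minimum, then the points at distance $t$ from $w$ on $[w,x]$ and $[w,z]$ are $2\delta$-close, whence $d(x,z)\leq d(w,x)+d(w,z)-2t+2\delta$.

\subsection{Points at infinity}

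Fix a nonprincipal ultrafilter $\omega$ on the positive integers. A statement holds for \emph{almost all} $n$ if it holds on a set belonging to $\omega$, and $\ulim$ is the limit in $n$ along $\omega$. This limit exists for every sequence in $[0,\infty]$ and every bounded sequence in $\R^m$.

Consider the sequences $(x_n)$ in $X$ with $\ulim d(o,x_n)=\infty$, and declare $(x_n)$ and $(y_n)$ equivalent if $\ulim\gp{x_n}{y_n}{o}=\infty$. This is an equivalence relation by \eqref{eq:four}, and we write $\partial_\omega X$ for the set of classes. Since the Gromov product is Lipschitz, sequences at bounded distance from each other are equivalent, and the relation does not depend on $o$. Hence $\Isom X$ acts on $\partial_\omega X$. The advantage of this set over $\partial X$ is that every sequence tending to infinity defines a point of it.

\subsection{Quasimorphisms}

A map $b\colon\G\to\R^m$ is a \emph{quasimorphism}, of \emph{defect} at most $C$, if $\|b(gh)-b(g)-b(h)\|\leq C$ for all $g,h\in\G$. It is \emph{proper} if $\{g\in\G:\|b(g)\|\leq r\}$ is finite for every $r$.

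We recall the standard \emph{homogenization} of $b$. Starting from $\|b(1)\|\leq C$, induction on $|p|$ gives
\[
\|b(g^p)-p\,b(g)\|\leq(|p|+1)C\qquad(p\in\Z).
\]
Thus $\beta(g)=\ulim b(g^n)/n$ exists and lies within $C$ of $b(g)$. In particular $\beta$ is a quasimorphism, which is proper if $b$ is. Applying the inequality to $g^n$ in place of $g$ and dividing by $n$, we find that $\beta(g^p)=p\,\beta(g)$ for all $p\in\Z$.

\section{Isometric Actions in Rank-one}\label{sec:rankone}

\subsection{Free subgroups or finite orbits}

\begin{lemma}\label{lem:pingpong}
If $\G\to\Isom X$ has unbounded orbits, then $\G$ has a finite orbit in $\partial_\omega X$ or a nonabelian free subgroup.
\end{lemma}

\begin{proof}
Suppose that there is no finite orbit. Choose $g_n\in\G$ with $d(o,g_no)\to\infty$, and let $\xi^\pm\in\partial_\omega X$ be the classes of $(g_n^{\pm1}o)$. Replacing $g_n$ by $fg_n$, for a fixed $f\in\G$, replaces $\xi^+$ by $f\xi^+$ and does not change $\xi^-$. So we may assume that $P=\{\xi^-,\xi^+\}$ has two elements.

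A family of pairwise intersecting two-element sets either has a common point or consists of the three edges of a triangle. So if the $\G$-translates of $P$ met pairwise, then their intersection or their union would be a nonempty finite invariant set. Hence $hP\cap P=\varnothing$ for some $h\in\G$.

The four sequences $(g_n^{\pm1}o)$ and $(hg_n^{\pm1}h^{-1}o)$ represent the four distinct points $\xi^\pm$ and $h\xi^\pm$, so their pairwise Gromov products are at most some constant $K$ for almost all $n$. For a suitable $n$, the four elements of $S=\{g_n^{\pm1},hg_n^{\pm1}h^{-1}\}$ therefore satisfy
\[
\gp{so}{s'o}{o}\leq K\quad(s\neq s'),\qquad d(o,so)>2(K+\delta).
\]
The sets $U_s=\{x\in X:\gp{x}{so}{o}>K+\delta\}$, for $s\in S$, do not contain $o$, and they are pairwise disjoint by \eqref{eq:four}. The identity
\[
\gp{sx}{so}{o}+\gp{x}{s^{-1}o}{o}=d(o,so)
\]
shows that $s$ maps the complement of $U_{s^{-1}}$ into $U_s$. By induction, a nonempty reduced word $s_1\cdots s_l$ in $S$ sends $o$ into $U_{s_1}$, and so is not the identity. Thus $g_n$ and $hg_nh^{-1}$ generate a free group of rank two.
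\end{proof}

\subsection{The Busemann quasimorphism}

Suppose that $\G\to\Isom X$ fixes the class of $(x_n)$ in $\partial_\omega X$. Let $c_n$ be a geodesic from $o$ to $x_n$; for each $t\geq0$, the point $c_n(t)$ is defined for almost all $n$. Put
\[
b_n(g)=d(o,x_n)-d(go,x_n),\qquad b(g)=\ulim b_n(g).
\]
These numbers have absolute value at most $d(o,go)$.

\begin{lemma}\label{lem:shift}
For all $g\in\G$ and $t\geq d(o,go)$,
\begin{equation}\label{eq:shift}
\ulim d\big(gc_n(t),\,c_n(t+b(g))\big)\leq2\delta.
\end{equation}
Moreover, $b\colon\G\to\R$ is a quasimorphism.
\end{lemma}

\begin{proof}
Since $g$ fixes the class of $(x_n)$, we have $t\leq\gp{x_n}{gx_n}{go}$ for almost all $n$. For such $n$, let $p_n$ be the point at distance $t$ from $go$ on a geodesic $[go,x_n]$. By \eqref{eq:thin} at the vertex $go$,
\[
d(gc_n(t),p_n)\leq\delta.
\]
The points $p_n$ and $c_n(t+b_n(g))$ both lie at distance $d(x_n,go)-t$ from $x_n$, and this is at most $d(x_n,go)-d(go,o)\leq\gp{go}{o}{x_n}$. By \eqref{eq:thin} at the vertex $x_n$,
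\[
d\big(p_n,c_n(t+b_n(g))\big)\leq\delta.
\]
Adding these inequalities and passing to the limit gives \eqref{eq:shift}.

Now let $g,h\in\G$ and $t=d(o,go)+d(o,ho)$. Apply \eqref{eq:shift} to $h$ at time $t$, to $g$ at time $t+b(h)\geq d(o,go)$, and to $gh$ at time $t$. In the limit, $ghc_n(t)$ is within $4\delta$ of $c_n(t+b(h)+b(g))$ and within $2\delta$ of $c_n(t+b(gh))$. As $c_n$ is a geodesic, $|b(gh)-b(g)-b(h)|\leq6\delta$.
\end{proof}

\section{Actions in Higher Rank}\label{sec:higher}

From now on a subscript $i$ refers to the factor $X_i$.

\begin{prop}\label{prop:proper}
Let $\G\to\Aut_0\X$ be acylindrical and let $I\subset\{1,\dots,\D\}$ be nonempty. Suppose that $\G$ fixes a point of $\partial_\omega X_i$ for $i\in I$, and has bounded orbits in $X_i$ for $i\notin I$. Then the quasimorphism $b\colon\G\to\R^I$ whose coordinates are given by Lemma~\ref{lem:shift} is proper.
\end{prop}

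\begin{proof}
For $i\in I$ let $c_{i,n}$ be the geodesics of Lemma~\ref{lem:shift} in $X_i$, and for $i\notin I$ let $c_{i,n}$ be the constant map to $o_i$. As $I\neq\varnothing$, the map $c_n=(c_{1,n},\dots,c_{\D,n})$ is a geodesic in $\X$, defined at any given time for almost all $n$. Choose $B\geq0$ with $d(o_i,go_i)\leq B$ for all $g\in\G$ and $i\notin I$.

Given $r\geq0$, let $R,N$ be the acylindricity constants for $\e=r+2\delta+B+1$. Let $F$ be any finite subset of $\{g:\|b(g)\|\leq r\}$, and choose $t$ with $t\geq d(o_i,go_i)$ for all $g\in F$ and all $i$. By \eqref{eq:shift},
\[
\ulim d(gc_n(s),c_n(s))\leq\max\{r+2\delta,B\}<\e\qquad(g\in F,\ s\geq t).
\]
Since $F$ is finite, there is a single $n$ for which every element of $F$ moves both $c_n(t)$ and $c_n(t+R)$ by at most $\e$. These two points are at distance $R$, so $|F|\leq N$. Hence $\{g:\|b(g)\|\leq r\}$ has at most $N$ elements.
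\end{proof}

\begin{remark}
The two points depend on $F$, so it is essential that $N$ does not depend on them. Theorem~\ref{thm:tits} fails without this uniformity, as the proper action of the Baumslag--Solitar group $BS(1,2)$ on the product of the hyperbolic plane and a tree shows.
\end{remark}

\section{The Tits Alternative and Boundary Stabilizers}

\subsection{The Tits Alternative}\label{sec:tits}

The remaining ingredient involves no geometry (compare \cite[Lemma 3.4]{TaoWan}).

\begin{prop}\label{prop:algebra}
Let $b\colon\G\to\R^m$ be a proper quasimorphism, let $\beta$ be its homogenization, and let $k\leq m$ be the dimension of the linear span of $\beta(\G)$. Then:
\begin{enumerate}
\item[(i)] for all $g,h\in\G$, some positive power of $g$ commutes with $h$;
\item[(ii)] $\G$ is virtually $\Z^k$.
\end{enumerate}
\end{prop}

Before proving it, we deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:tits}]
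Suppose that $\G$ has no nonabelian free subgroup. The hypotheses pass to finite index subgroups, so we may assume that $\G$ maps to $\Aut_0\X$. The set $I$ of indices $i$ for which $\G$ has unbounded orbits in $X_i$ is nonempty. By Lemma~\ref{lem:pingpong}, after passing to a further finite index subgroup, $\G$ fixes a point of $\partial_\omega X_i$ for each $i\in I$. Proposition~\ref{prop:proper} provides a proper quasimorphism $\G\to\R^I$, so $\G$ is virtually $\Z^k$ with $k\leq|I|\leq\D$ by Proposition~\ref{prop:algebra}. Finally $k\geq1$, because a group with unbounded orbits is infinite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
Let $C$ bound the defect of $\beta$.

(i) Since $\beta(g^{-n})=-\beta(g^n)$, we have $\|\beta(g^nhg^{-n})-\beta(h)\|\leq2C$ for all $n$. As $\beta$ is proper, $g^nhg^{-n}=g^{l}hg^{-l}$ for some $n>l$, and then $g^{n-l}$ commutes with $h$.

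(ii) Choose $g_1,\dots,g_k\in\G$ such that the vectors $v_j=\beta(g_j)$ form a basis of the span of $\beta(\G)$. Replacing the $g_j$ by positive powers only rescales the $v_j$, so by (i) we may assume that the $g_j$ commute with each other. Then $\varphi(a)=g_1^{a_1}\cdots g_k^{a_k}$ defines a homomorphism $\varphi\colon\Z^k\to\G$, and
\begin{equation}\label{eq:linear}
\Big\|\beta(g\varphi(a))-\beta(g)-\sum_{j=1}^k a_jv_j\Big\|\leq kC\qquad(g\in\G,\ a\in\Z^k).
\end{equation}
Taking $g=1$, we see that $\|\sum a_jv_j\|\leq kC$ for all $a\in\ker\varphi$. The $v_j$ being independent, $\ker\varphi$ is a finite subgroup of $\Z^k$, hence trivial.

Given any $g\in\G$, round the coordinates of $-\beta(g)$ in the basis $(v_j)$ to integers $a_j$. By \eqref{eq:linear}, the element $g\varphi(a)$ belongs to the finite set $\{h\in\G:\|\beta(h)\|\leq kC+\sum\|v_j\|\}$. This set therefore meets every left coset of $\varphi(\Z^k)$, and so $\varphi(\Z^k)\cong\Z^k$ has finite index.
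\end{proof}

The proof of Theorem~\ref{thm:tits} is now complete.

\subsection{Fixed points in the Gromov boundary}\label{sec:conseq}

Theorems~\ref{thm:stab} and~\ref{thm:obstruct} are phrased in terms of the usual boundary, about which we use the following standard facts \cite[Section 3.1]{CCMT}. An isometry $g$ of $X$ is \emph{loxodromic} if $\lim d(o,g^no)/n>0$, and it then has exactly two fixed points in $\partial X$. An action with unbounded orbits and no loxodromic element is \emph{parabolic}. Both parabolic and quasiparabolic actions have unbounded orbits and exactly one fixed point in $\partial X$.

\begin{lemma}\label{lem:pairs}
Let $\G$ be infinite and $\G\to\Aut_0\X$ acylindrical. Suppose that $\G$ fixes a point $\xi_i\in\partial X_i$ for each $i$ in a nonempty set $I$, and has bounded orbits in the other factors. Let $J\subset I$ be the set of $i$ such that some element of $\G$ is loxodromic on $X_i$. Then $\G$ is virtually $\Z^k$ with $1\leq k\leq|J|$, and $\G$ has exactly two fixed points in $\partial X_i$ for each $i\in J$.
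\end{lemma}

\begin{proof}
A sequence converging to $\xi_i$ defines a $\G$-fixed point of $\partial_\omega X_i$, so Propositions~\ref{prop:proper} and~\ref{prop:algebra} apply. The $i$-th coordinate of $\beta(g)$ has absolute value at most $\lim d(o_i,g^no_i)/n$, and so vanishes for $i\notin J$. This gives the first assertion.

Let $g\in\G$ be loxodromic on $X_i$. Its two fixed points in $\partial X_i$ are $\xi_i$ and some $\xi_i'$, and these are also the only fixed points of its positive powers. Every $h\in\G$ commutes with such a power and hence preserves $\{\xi_i,\xi'_i\}$. Since $h$ fixes $\xi_i$, it fixes $\xi_i'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Apply Lemma~\ref{lem:pairs}, with $I=\{1,\dots,\D\}$, to the finite index normal subgroup $H_0\leq H$ which preserves the factors. For $i\in J$ let $\xi'_i$ be the fixed point of $H_0$ in $\partial X_i$ other than $\xi_i$, and for $i\notin J$ let $\xi_i'=\xi_i$. It remains to check that all of $H$ fixes $\xi'$. If $h\in H$ carries $X_i$ to $X_j$, then it sends $\xi_i$ to $\xi_j$ and conjugates the image of $H_0$ in $\Isom X_i$ to its image in $\Isom X_j$. Hence $i\in J$ if and only if $j\in J$, and in either case $h$ sends $\xi'_i$ to $\xi'_j$.
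\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}]
Let $I$ index the parabolic and quasiparabolic factors. If $I$ were nonempty, then $\G$ would be infinite, and Lemma~\ref{lem:pairs} would give an $i\in I$ for which $\G$ has two fixed points in $\partial X_i$, which is impossible. For the last assertion, apply this to the cyclic group generated by an element which is loxodromic on no factor.
\end{proof}

\begin{thebibliography}{CCMT15}

\bibitem[ABR21]{ABR}
C.~R. Abbott, S.~Balasubramanya and A.~J. Rasmussen, \emph{Higher rank confining subsets and hyperbolic actions of solvable groups}, arXiv:2108.08175.

\bibitem[BF24]{BF24}
S.~Balasubramanya and T.~Fern\'os, \emph{The semi-simple theory of higher rank acylindricity}, arXiv:2407.04838.

\bibitem[BF25]{BF25}
S.~Balasubramanya and T.~Fern\'os, \emph{Acylindricity in higher rank, Part I: Fundamentals}, arXiv:2512.21936.

\bibitem[Bow08]{Bowditch}
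B.~H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem[CCMT15]{CCMT}
P.-E. Caprace, Y.~Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem[CW26]{CuiWan}
J.~Cui and R.~Wan, \emph{Tits Alternative in groups with proper product actions on proper Gromov-hyperbolic spaces}, arXiv:2604.04007.

\bibitem[Gro87]{Gromov}
M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Math. Sci. Res. Inst. Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem[Ham17]{Hamann}
M.~Hamann, \emph{Group actions on metric spaces: fixed points and free subgroups}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 245--263.

\bibitem[Man08]{Manning}
J.~F. Manning, \emph{Actions of certain arithmetic groups on Gromov hyperbolic spaces}, Algebr. Geom. Topol. \textbf{8} (2008), 1371--1402.

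\bibitem[Osi16]{Osin}
D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem[Sel97]{Sela}
Z.~Sela, \emph{Acylindrical accessibility for groups}, Invent. Math. \textbf{129} (1997), 527--565.

\bibitem[TW25]{TaoWan}
B.~Tao and R.~Wan, \emph{Central extensions and proper actions on products of hyperbolic spaces}, arXiv:2506.04856.

\bibitem[WY23]{WanYang}
R.~Wan and W.~Yang, \emph{Uniform exponential growth for groups with proper product actions on hyperbolic spaces}, arXiv:2307.08400.

\end{thebibliography}

\end{document}
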